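\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\tV}{\mathtt V}
\newcommand{\p}{\partial}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spann}{span}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\GL}{GL}
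\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Lie wedges and endomorphism semigroups of standard subspaces\\ for arbitrary invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a 3-graded finite-dimensional real Lie algebra and let $W\subset\g$ be a generating invariant closed convex cone. We compute the span of $W\cap\g_{\pm1}$ and show that it always contains $[\g,\g]\cap\g_{\pm1}$. This extends Oeh's Non-degeneration Theorem from one family of cones in admissible Lie algebras to all generating invariant cones in all Lie algebras.

We then drop the grading assumption and classify the Lie algebras, together with their cones, that are generated by the pointed parts of Lie wedges of endomorphism semigroups of standard subspaces. The invariants are a euclidean Jordan algebra, two of its representations, a vector-valued quadratic form and two cones. Finally, we show that the semigroup itself equals $\exp(C_+)G_\tV\exp(C_-)$ for every generator of the modular group. This was known for generators that induce a 3-grading.
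\end{abstract}

\section{Introduction}

We are concerned with the following classification problem from \cite{Oeh20a,Oeh20b}. Let $W$ be a pointed invariant closed convex cone in a finite-dimensional real Lie algebra $\g$. Let $\tau$ be an involutive automorphism of $\g$ with eigenspaces $\fh$ and $\fq$ for the eigenvalues $1$ and $-1$, and let $D$ be a derivation commuting with $\tau$. The main case is $D=\ad h$ with $h\in\fh$. The cones
\[C_\pm=C_\pm(W,\tau,D):=(\pm W)\cap\fq\cap\g_{\pm1}(D)\]
generate a 3-graded subalgebra $\g(W,\tau,D)$. Which Lie algebras and cones arise in this way, and how do they depend on $W$?

The question comes from the modular theory of nets in Algebraic Quantum Field Theory. Let $G$ be a Lie group with Lie algebra $\g$, and let $\tau_G$ be an involution of $G$ inducing $\tau$. Let $(U,\cH)$ be a unitary representation of $G$ with discrete kernel, and let $J$ be an antiunitary involution with $JU(g)J=U(\tau_G(g))$. For $h\in\fh$, put $\Delta:=e^{2\pi i\p U(h)}$. The fixed space $\tV$ of $J\Delta^{1/2}$ is a standard subspace of $\cH$. The inclusions among its translates are governed by the \emph{endomorphism semigroup} and its unit group,
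\[S_\tV:=\{g\in G:U(g)\tV\subset\tV\},\qquad G_\tV:=\{g\in G:U(g)\tV=\tV\}.\]
Neeb \cite{Ne21} proved that the Lie wedge of $S_\tV$ is $C_-\oplus\fh_0(h)\oplus C_+$, where $W$ is the pointed cone $C_U:=\{x\in\g:-i\p U(x)\geq0\}$.

For simple $\g$, the classification problem was solved in \cite{Oeh20a}, and the answer does not depend on $W$. In \cite{Oeh20b}, Oeh described the derivations which induce 3-gradings on admissible Lie algebras. His Non-degeneration Theorem says that $W_f\cap\g_{\pm1}(D)$ spans $\g_{\pm1}(D)$ for certain cones $W_f$ attached to functionals $f$ on the center. The dependence on the cone was left open there. Neeb and Oeh \cite{NO21} later analyzed single elements of pointed invariant cones and the derivations for which a given nilpotent element is an eigenvector. The semigroup $S_\tV$ was determined in \cite{Ne22} when $\ad h$ induces a 3-grading and $\tau=e^{\pi i\ad h}$; see also \cite[\S5.2]{Ne25}. For general $h$, the results of \cite{Ne21,Ne22} describe its germ and its infinitesimally generated part.

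Our first result, the Non-degeneration Theorem \ref{thm:nondeg}, computes $\spann(W\cap\g_{\pm1}(D))$ for every 3-graded Lie algebra and every generating invariant cone. The cone need not be pointed, and it need not be invariant under $e^{\R D}$. (With that invariance the question is settled by a simple limit, cf.\ \cite[Lem.\ 2.11]{Ne22}.) For admissible $\g$ with $\fz(\g)\subset[\g,\g]$, it follows that \emph{all} generating invariant cones are non-degenerate. For arbitrary $D$, the Independence Theorem \ref{thm:indep} expresses $C_\pm$ through the corresponding cones of a Levi complement, the center, and one linear equation. It shows that $\g(W,\tau,D)+\fz(\g)$ is the same for all pointed generating $W$ with $\tau(W)=-W$.

The Classification Theorem \ref{thm:class} then lists the triples $(\g(W,\tau,D),C_+,C_-)$ up to isomorphism, with no further assumption on $\g$, $W$, $\tau$ or $D$. Each triple on the list comes from a standard subspace. Finally, the Decomposition Theorem \ref{thm:semigroup} states that
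\[S_\tV=\exp(C_+)\,G_\tV\exp(C_-)\qquad\text{for every }h\in\fh.\]
Thus the classified cones describe the whole semigroup modulo its units. For injective $U$, this solves \cite[Problem 3.12]{Ne21}.

Section \ref{sec:prelim} collects facts on invariant cones and Jordan algebras. Section \ref{sec:wedges} contains the three Lie algebraic theorems, and Section \ref{sec:semigroup} treats the semigroup. Two facts on linear groups are deferred to Appendix \ref{sec:app}.

\subsection*{Notation}
\begin{itemize}
\item Lie algebras are real and finite-dimensional. The maximal nilpotent ideal of $\g$ is $\fu$, and the center is $\fz=\fz(\g)$.
\item \emph{Cones} are closed and convex, and \emph{invariant} means invariant under $e^{\ad\g}$. For an invariant cone $W$, both $H(W):=W\cap-W$ and $W-W$ are ideals. We call $W$ \emph{pointed} if $H(W)=\{0\}$ and \emph{generating} if $W-W=\g$.
\item $\g_\lambda(D)$ is the $\lambda$-eigenspace of $D$, and $\g_\lambda(h):=\g_\lambda(\ad h)$. We say that $D$ \emph{induces a 3-grading} if $\g=\g_{-1}(D)\oplus\g_0(D)\oplus\g_1(D)$. We then write $\g_j:=\g_j(D)$.
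\item Scalar products on $\cH$ are linear in the second argument.
\end{itemize}

\section{Lie algebras containing invariant convex cones}\label{sec:prelim}

We use two general facts freely. Every derivation maps the radical into $\fu$. Every completely reducible group of automorphisms preserves some Levi complement \cite{Mo56}.

\subsection{Invariant cones}

The following limit arguments are standard.

\begin{lem}\label{lem:limits}
Let $W\subset\g$ be an invariant cone and let $x\in W$.
\begin{enumerate}
\item If $k\in\g$ and $x=\sum_{\lambda\leq\lambda_0}x_\lambda$ with $x_\lambda\in\g_\lambda(k)$, then $x_{\lambda_0}\in W$.
\item If $(\ad y)^3=0$, then $(\ad y)^2x\in W$. If moreover $(\ad y)^2x\in H(W)$, then $[y,x]\in H(W)$.
\item If $W$ is pointed, then $\ad x$ has purely imaginary spectrum.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $x_{\lambda_0}=\lim_{t\to\infty}e^{-t\lambda_0}e^{t\ad k}x$.

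(b) The curve $x+t[y,x]+\frac{t^2}2(\ad y)^2x$ lies in $W$. Divide by $t^2$ and let $t\to\infty$. In the second case, subtract the last term, divide by $|t|$ and let $t\to\pm\infty$.

(c) The image of $\ad x$ lies in $W-W$. If $x$ is a relative interior point, then $e^{\R\ad x}$ preserves the compact $0$-neighborhood $(x-W)\cap(W-x)$ of $W-W$. The general case follows by continuity.
\end{proof}

\begin{thm}\label{thm:structure}
Let $W\subset\g$ be a pointed generating invariant cone and let $\fs$ be a Levi complement.
\begin{enumerate}
\item $[\fu,\fu]\subset\fz$.
\item Every non-compact simple ideal of $\fs$ meets $W$ non-trivially.
\item Every $\ad$-nilpotent element of $W$ has the form $e^{\ad w}x+c$, where $w\in[\fs,\fu]$, $c\in W\cap\fz$, and $x\in W\cap\fs$ is nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
(a) is \cite[Thm.\ VII.3.10, Prop.\ VII.2.23]{Ne00}. (b) follows from the inclusion $C_{\min}\subset W$ in \cite[Thm.\ VII.3.8]{Ne00}. (c) is the content of the two corollaries to the Reduction Theorem in \cite[\S3.1]{NO21}.
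\end{proof}

\begin{lem}\label{lem:abelian}
If $W\subset\g$ is a pointed invariant cone and $\fn\subset\g$ is a nilpotent subalgebra, then $\spann(W\cap\fn)$ is an abelian ideal of $\fn$.
\end{lem}
\begin{proof}
This span is an ideal $\fb$ of $\fn$ with a pointed generating invariant cone. Theorem \ref{thm:structure}(a) gives $(\ad_\fb y)^2=0$ for all $y\in\fb$. Now apply Lemma \ref{lem:limits}(b).
\end{proof}

The eigenspaces of $D$ with positive eigenvalues span a nilpotent subalgebra, and so do those with negative eigenvalues. Hence, for pointed $W$, the spaces $\fa_{\pm1}:=\spann C_\pm$ are abelian. They are normalized by $\fh\cap\g_0(D)$. This recovers the 3-grading $\g(W,\tau,D)=\fa_{-1}\oplus[\fa_1,\fa_{-1}]\oplus\fa_1$ of \cite[Lem.\ 3.1]{Oeh20a}.

\subsection{Hermitian Lie algebras and Jordan algebras}

\begin{prop}\label{prop:sign}
Let $W,W'$ be non-zero pointed invariant cones in a simple Lie algebra. There is a unique sign $\delta$ with $W\cap\delta W'\neq\{0\}$, and all nilpotent elements of $W$ lie in $\delta W'$.
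\end{prop}
\begin{proof}
There is a non-zero invariant cone $W_{\min}$ such that every non-zero pointed invariant cone contains exactly one of $\pm W_{\min}$ \cite{Vi80}. If $\pm W_{\min}\subset W$, then the nilpotent elements of $W$ lie in $\pm W_{\min}$ \cite[Thm.\ III.9]{HNO94}.
\end{proof}

Let $E$ be a euclidean Jordan algebra with unit $e$ and cone of squares $E_+$. We allow $E=\{0\}$. Its Kantor--Koecher--Tits algebra $\fs(E)=\bar E\oplus\fs(E)_0\oplus E$ is semisimple and 3-graded by an element $h_E$. Here $E$ has degree $1$, and its copy $\bar E$ has degree $-1$. We normalize the bracket so that $(2h_E,e,\bar e)$ is an $\mathfrak{sl}_2$-triple and
\begin{equation}\label{eq:kkt}
xy=\tfrac12[[x,\bar e],y],\qquad \bar x=-\tfrac12(\ad\bar e)^2x\qquad(x,y\in E).
\end{equation}
The group generated by $e^{\ad\fs(E)_0}$ is transitive on the interior of $E_+$. For all this, see \cite{FK94,Sa80}.

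\begin{prop}\label{prop:kkt}
\begin{enumerate}
\item Let $E_k$ be the simple ideals of $E$, and let $W\subset\fs(E)$ be a pointed generating invariant cone. Then $W\cap E=\bigoplus_k\varepsilon_k(E_k)_+$ for some signs $\varepsilon_k$, and $W\cap\bar E=\{-\bar x:x\in W\cap E\}$.
\item Let $\fs$ be a 3-graded semisimple Lie algebra generated by $\fs_{\pm1}$, with a pointed generating invariant cone $W$. Then there is a graded isomorphism $\fs\cong\fs(E)$, for some $E$, which maps $W\cap\fs_1$ onto $E_+$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:limits}(a) shows that $W\cap\fs_1$ is generating in $\fs_1$ and splits along the simple ideals. So we may assume that $\fs$ is simple. It is then hermitian of tube type, hence of the form $\fs(E)$, and $W\cap E=\pm E_+$ (\cite{Sa80}, \cite[Lem.\ 2.30]{Oeh20a}). The automorphism $(-1)^{\deg}$ changes this sign. The inner automorphism $e^{\frac\pi2\ad(e-\bar e)}$ maps $x$ to $-\bar x$.
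\end{proof}

A \emph{representation} of $E$ on a finite-dimensional real space $F$ is a linear map $\varphi\colon E\to\End(F)$ with $\varphi(e)=1$ and $2\varphi(xy)=\varphi(x)\varphi(y)+\varphi(y)\varphi(x)$. The next lemma is classical (cf.\ \cite[Ch.\ I]{Sa80}).

\begin{lem}\label{lem:modules}
For every representation $\varphi$ of $E$, the formulas
\begin{equation}\label{eq:module}
x.(a,b)=(\varphi(x)b,0),\qquad \bar x.(a,b)=(0,\varphi(x)a)
\end{equation}
define an $\fs(E)$-module structure on $F\times F$. Every finite-dimensional $\fs(E)$-module on which $h_E$ has only the eigenvalues $\pm\frac12$ is of this form.
\end{lem}
\begin{proof}
Consider the subalgebra of $\fs(E)\oplus\mathfrak{gl}(F\times F)$ generated by the graphs of the two maps in \eqref{eq:module}. Since $\varphi$ preserves Jordan triple products, it is 3-graded, and the graphs are its parts of degree $\pm1$. It is therefore a perfect central extension of the semisimple algebra $\fs(E)$, hence isomorphic to it.

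Conversely, the $\mathfrak{sl}_2$-triple identifies such a module with $F\times F$, where $e.(a,b)=(b,0)$ and $\bar e.(a,b)=(0,a)$. The first formula in \eqref{eq:module} defines $\varphi$. The second one and the multiplicativity of $\varphi$ follow from \eqref{eq:kkt}.
\end{proof}

\section{Derivations and invariant cones}\label{sec:wedges}

\subsection{The 3-graded case}

\begin{thm}[Non-degeneration Theorem]\label{thm:nondeg}
Let $D$ induce a 3-grading on a Lie algebra $\g$, and let $W\subset\g$ be any generating invariant cone. Put $\fc_\pm:=\{y\in\g_{\pm1}:[y,\g]\subset H(W)\}$. Then
\[\g_{\pm1}=[\g_0,\g_{\pm1}]+\fc_\pm\qquad\text{and}\qquad
\spann(W\cap\g_{\pm1})=[\g_0,\g_{\pm1}]+\spann(W\cap\fc_\pm).\]
In particular, $\spann(W\cap\g_{\pm1})$ contains $[\g,\g]\cap\g_{\pm1}=[\g_0,\g_{\pm1}]$.
\end{thm}
\begin{proof}
Since $D$ may be replaced by $-D$, we only treat the upper sign.

\textbf{Step 1:} Let $T:=[\g_1,[\g_1,\g_{-1}]]$. This is a $\g_0$-invariant subspace of $[\g_0,\g_1]$. As $\g_1$ is abelian, $T$ is spanned by the elements $(\ad y)^2x$ with $y\in\g_1$ and $x\in W$. Lemma \ref{lem:limits}(b) gives $T\subset\spann(W\cap\g_1)$.

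\textbf{Step 2:} Choose a $D$-invariant Levi complement $\fs$. Let $\fs'$ be the sum of its simple ideals not contained in $\g_0$, and write $D|_\fs=\ad h$ with $h\in\fs'$. Then $h\in\fs'_0=[\fs'_1,\fs'_{-1}]$, so $\fs'_1=[h,\fs'_1]\subset T$. We have a graded decomposition $\g=[\fs',\g]\oplus\g'$, where $\g'$ is the centralizer of $\fs'$. Moreover,
\[[\fs',\g]\cap\g_1=[\fs'_1,\g_0]+[\fs'_0,\g_1]\subset T.\]

\textbf{Step 3:} We show that $\g'\cap\g_1\subset\fc_+$. Since $\g_{\pm1}=\fs'_{\pm1}\oplus\fu_{\pm1}$, every $y\in\g'\cap\g_1$ lies in $\fu$, and
\[(\ad y)^2\g=(\ad y)^2\g_{-1}=(\ad y)^2\fu_{-1}\subset[\fu,[\fu,\fu]].\]
The image of $W$ in $\g/H(W)$ is pointed and generating, and the image of $\fu$ is a nilpotent ideal. So Theorem \ref{thm:structure}(a) gives $[\fu,[\fu,\fu]]\subset H(W)$, and Lemma \ref{lem:limits}(b) gives $y\in\fc_+$.

Hence $\g_1=T+\fc_+$, which proves the first formula. Further,
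\[[\g_0,\g_1]\subset T+(H(W)\cap\g_1)\subset\spann(W\cap\g_1),\]
which proves ``$\supset$'' in the second one.

\textbf{Step 4:} The diagonalizable operator $D-\ad h$ commutes with $\ad\fs'$. Thus $[\fs',\g]$ is a sum of non-trivial simple $\fs'$-modules $M$ on which $D-\ad h$ is scalar. If $M\cap\g_1\neq\{0\}$, it is the top eigenspace of $h$ in $M$. The top eigenvalue is positive, because $h$ acts non-trivially on $M$ and has trace zero.

Now write $x\in W\cap\g_1$ as $x=x_1+x_2$ with $x_1\in[\fs',\g]$ and $x_2\in\g'$. Then $x_1\in T$, and $x_2=\lim_{t\to-\infty}e^{t\ad h}x$ lies in $W\cap\fc_+$. This proves ``$\subset$''.
\end{proof}

Recall that $\g$ is \emph{admissible} if it is spanned by an invariant closed convex set $C$ containing no affine line.

\begin{cor}\label{cor:nondeg}
Let $\g$ be admissible and 3-graded, and let $W\subset\g$ be a generating invariant cone. Then $W\cap\g_{\pm1}$ spans $\g_{\pm1}$ if
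\begin{equation}\label{eq:crit}
\fz_{\pm1}\subset[\g,\g]+\spann(W\cap\fz_{\pm1}).
\end{equation}
For pointed $W$, this condition is also necessary.
\end{cor}
\begin{proof}
The set $(C\cup\{0\})\times\{1\}$ generates a pointed generating invariant cone in $\g\oplus\R$, where $\R$ has degree $0$. Theorem \ref{thm:nondeg}, applied to this cone, gives $\g_{\pm1}=[\g_0,\g_{\pm1}]+\fz_{\pm1}$. Now apply the theorem to $W$, noting that $\fc_\pm=\fz_{\pm1}$ if $W$ is pointed.
\end{proof}

\begin{rem}
Condition \eqref{eq:crit} holds for every $W$ if $\fz\subset[\g,\g]$. It also holds for the cones $W_f$ of \cite{Oeh20b}, because they contain the half-space $\{c\in\fz:f(c)\geq0\}$. So Oeh's theorem is a special case. The condition fails for the abelian algebra $\R^2$ with $D(a,b)=(a,0)$ and $W=\{|a|\leq b\}$.
\end{rem}

\subsection{Arbitrary derivations}

Let $D$ be any derivation commuting with $\tau$, and fix a $\tau$-invariant Levi complement $\fs$. By Whitehead's Lemma, $D|_\fs=(\ad y)|_\fs$ for some $y\in[\fs,\g]=\fs\oplus[\fs,\fu]$. Hence
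\[D=D^\circ+\ad v\qquad\text{with }v\in[\fs,\fu]\text{ and }D^\circ\fs\subset\fs.\]

\begin{thm}[Independence Theorem]\label{thm:indep}
Let $W\subset\g$ be a pointed generating invariant cone, and put
\[C_\pm^\circ(W):=\{e^{\ad w}x:\ x\in C_\pm(W\cap\fs,\tau,D^\circ|_\fs),\ w\in[\fs,\fu]\cap\fh,\ [D^\circ w+v,x]=0\}.\]
\begin{enumerate}
\item $C_\pm(W,\tau,D)=C^\circ_\pm(W)+(C_\pm(W,\tau,D)\cap\fz)$.
\item The span of $C_\pm^\circ(W)$ is the same for all such cones with $\tau(W)=-W$. Hence so are $\g(W,\tau,D)+\fz$ and the commutator algebra of $\g(W,\tau,D)$.
\end{enumerate}
\end{thm}
\begin{proof}
We treat $C_+$; for $C_-$, replace $(W,D)$ by $(-W,-D)$.

(a) Elements of $\g_1(D)$ are $\ad$-nilpotent. So every $y\in C_+$ has the form $y=e^{\ad w}x+c$ from Theorem \ref{thm:structure}(c). The operators in $\ad\fu$ commute, so
\[Dy=e^{\ad w}\big(D^\circ x+[D^\circ w+v,x]+Dc\big).\]
The sum $\fs+[\fs,\fu]+\fz$ is direct. Therefore $Dy=y$ is equivalent to
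\[D^\circ x=x,\qquad [D^\circ w+v,x]=0,\qquad Dc=c.\]
Comparing components in $\tau y=-y$ gives first $\tau x=-x$ and then $[\tau w-w,x]=0$. Thus we may replace $w$ by $\frac12(w+\tau w)$ without changing $y$, and then $\tau c=-c$. This proves ``$\subset$''. The same formulas prove ``$\supset$''.

(b) Let $W'$ be a second such cone, and let $e^{\ad w}x\in C_+^\circ(W)$. Write $x=\sum_kx_k$ according to the simple ideals $\fs_k$ of $\fs$. Each $x_k$ is nilpotent and satisfies $D^\circ x_k=x_k$. The Jacobson--Morozov Theorem and Lemma \ref{lem:limits}(a) give $x_k\in W$.

For $u:=D^\circ w+v\in\fu$, the elements $(\ad u)^2x_k$ lie in $W$ and add up to $0$. Hence they vanish, and $[u,x_k]=0$ by Lemma \ref{lem:limits}(b).

For non-compact $\fs_k$, let $\delta_k$ be the sign attached to $W\cap\fs_k$ and $W'\cap\fs_k$ by Theorem \ref{thm:structure}(b) and Proposition \ref{prop:sign}. Then $\delta_kx_k\in W'$. If $\tau\fs_k=\fs_{k'}$, then $\tau x_k=-x_{k'}$. Also $\delta_{k'}=\delta_k$, because $-\tau$ preserves both cones. So $\delta_ke^{\ad w}(x_k+x_{k'})\in C_+^\circ(W')$. Summing over $k$ shows that $e^{\ad w}x\in\spann C_+^\circ(W')$.
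\end{proof}

\subsection{The classification}

\begin{definition}
A \emph{Jordan datum} $\fd=(E,F_\pm,\varphi,\fz,Z_\pm,Q)$ consists of
\begin{enumerate}
\item a euclidean Jordan algebra $E$ and a representation $\varphi$ on $F=F_+\oplus F_-$ preserving both summands,
\item a finite-dimensional graded vector space $\fz=\fz_{-1}\oplus\fz_0\oplus\fz_1$ with pointed generating cones $Z_\pm\subset\fz_{\pm1}$, and
\item a symmetric bilinear map $Q\colon F\times F\to\fz$ with $Q(\varphi(x)a,b)=Q(a,\varphi(x)b)$, such that $\spann Q(F_+,F_-)=\fz_0$ and $Q(a,a)\in Z_\pm\setminus\{0\}$ for $0\neq a\in F_\pm$.
\end{enumerate}
An isomorphism of Jordan data consists of a Jordan isomorphism $E\to E'$ and linear isomorphisms $F_\pm\to F'_\pm$ and $\fz_j\to\fz'_j$ which respect $\varphi$, $Z_\pm$ and $Q$.
\end{definition}

Let $V:=F\times F$ be the $\fs(E)$-module \eqref{eq:module}. The skew-symmetric map
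\[\beta((a,b),(a',b')):=Q(a,b')-Q(a',b)\]
is invariant under $E$ and $\bar E$, hence under $\fs(E)$. Spindler's construction (cf.\ \cite[\S2.3]{Oeh20b}) yields the Lie algebra
\[\fa(\fd):=(V\oplus\fz)\rtimes\fs(E),\qquad [v,v']=\beta(v,v'),\qquad \fz\text{ central}.\]
It is 3-graded by
\[\fa_1=E\oplus(F_+\times0)\oplus\fz_1,\quad
\fa_0=\fs(E)_0\oplus(F_-\times F_+)\oplus\fz_0,\quad
\fa_{-1}=\bar E\oplus(0\times F_-)\oplus\fz_{-1},\]
and $\fa_0=[\fa_1,\fa_{-1}]$. Following the use of $\fz$-valued Hamiltonian functions in \cite{NO21}, we put
\[K_\pm:=\{(x,a,c)\in E_+\times F_\pm\times\fz_{\pm1}:\ c+Q(a,b)+\tfrac12Q(\varphi(x)b,b)\in Z_\pm\text{ for all }b\in F_\pm\},\]
\[C_+(\fd):=\{x+(a,0)+c:(x,a,c)\in K_+\},\qquad C_-(\fd):=\{\bar x+(0,a)-c:(x,a,c)\in K_-\}.\]

\begin{lem}\label{lem:cones}
Let $W\subset\fa(\fd)$ be an invariant cone with $W\cap E=E_+$, $W\cap\bar E=-\bar E_+$ and $W\cap\fz_{\pm1}=Z_\pm$. Then $W\cap\fa_{\pm1}=\pm C_\pm(\fd)$, and this cone spans $\fa_{\pm1}$.
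\end{lem}
\begin{proof}
For $y=x+(a,0)+c\in\fa_1$ and $b\in F_+$, we have
\begin{equation}\label{eq:conj}
e^{\ad(0,-b)}y=x+(a+\varphi(x)b,0)+c+Q(a,b)+\tfrac12Q(\varphi(x)b,b).
\end{equation}
On the three summands of $\fa_1$, the element $h_E$ has the eigenvalues $1,\frac12,0$. If $y\in W$, then Lemma \ref{lem:limits}(a), applied to \eqref{eq:conj} with $k=\pm h_E$, shows that $(x,a,c)\in K_+$.

Conversely, let $(x,a,c)\in K_+$. Choose $f\in\fz_1^*$ positive on $Z_+\setminus\{0\}$. Then $f\circ Q$ is a scalar product on $F_+$ for which $\varphi(x)$ is symmetric. If $b\in F_+$ and $\varphi(x)b=0$, then $c+\R Q(a,b)\subset Z_+$, so $Q(a,b)=0$. Hence $a=-\varphi(x)b$ for some $b\in F_+$. For this $b$, the element \eqref{eq:conj} lies in $E_++Z_+\subset W$, so $y\in W$.

The cone contains $E_+$, $Z_+$ and the elements $e+(b,0)+\frac12Q(b,b)$, so it spans $\fa_1$. In degree $-1$, argue in the same way with $e^{\ad(b,0)}(-\bar x+(0,a)+c)$, and note that $K_-$ is invariant under $a\mapsto-a$.
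\end{proof}

An isomorphism of triples $(\fa,C_+,C_-)$ is a graded Lie algebra isomorphism which respects both cones.

\begin{thm}[Classification Theorem]\label{thm:class}
\begin{enumerate}
\item Let $W$ be a pointed invariant cone in any Lie algebra $\g$, and let $D$ be a derivation commuting with the involution $\tau$. Then there is a Jordan datum $\fd$ with
\[(\g(W,\tau,D),C_+,C_-)\cong(\fa(\fd),C_+(\fd),C_-(\fd)).\]
\item Every Jordan datum occurs. One can take $D=\ad h$ and $W=C_U$ for some $(G,\tau_G,U,J,h)$ as in the introduction.
\item Two Jordan data give isomorphic triples if and only if they are isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Put $\fa:=\g(W,\tau,D)$. The span of $W\cap\fa$ is an ideal of $\fa$ containing $\fa_{\pm1}$. So we may assume that $\g=\fa$ and that $W$ is generating, with $W\cap\fa_{\pm1}=\pm C_\pm$.

\textbf{Step 1:} Let $\fs$ be a graded Levi complement with grading element $h$. Since $\fa_{\pm1}\subset\fs+\fu$, we have $\fa=\fu\rtimes\fs$, and $\fs$ is generated by $\fs_{\pm1}$. By Theorem \ref{thm:structure}(a) and Lemma \ref{lem:limits}(b),
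\begin{equation}\label{eq:central}
\text{an element }y\in\fu\text{ with }(\ad y)^2\fs=\{0\}\text{ is central.}
\end{equation}
In particular, $\fu=V\oplus\fz$ with $V:=[\fs,\fu]$.

\textbf{Step 2:} We recover the eigenvalue pattern found in the Classification Theorem of \cite{Oeh20b}. Let $0\neq v\in V$ satisfy $[h,v]=\kappa v$. By \eqref{eq:central}, some $(\ad v)^2\fs_j$ is a non-zero subspace of $\fz$. Thus $2\kappa+j=0$, and $\kappa\in\{0,\pm\frac12\}$. On a simple submodule of $V$, the eigenvalues of $h$ are congruent modulo $\Z$. They add up to $0$ and are not all $0$, so they are exactly $\frac12$ and $-\frac12$.

The operator $D-\ad h$ commutes with $\ad\fs$. Each of its eigenvalues $\nu$ on $V$ therefore satisfies $\nu+\frac12,\nu-\frac12\in\{0,\pm1\}$. Hence $\nu=\pm\frac12$.

\textbf{Step 3:} On $\fs_{\pm1}$, $V\cap\fa_{\pm1}$ and $\fz_{\pm1}$, the eigenvalues of $h$ are $\pm1$, $\pm\frac12$ and $0$. By Lemma \ref{lem:limits}(a), the cones $W\cap\fs_{\pm1}$ and $Z_\pm:=W\cap\fz_{\pm1}$ are projections of $W\cap\fa_{\pm1}$. So they span $\fs_{\pm1}$ and $\fz_{\pm1}$, and $W\cap\fs$ is generating in $\fs$. By Proposition \ref{prop:kkt} and Lemma \ref{lem:modules}, we may identify $\fs=\fs(E)$ and $V=F\times F$, with $W\cap E=E_+$ and $W\cap\bar E=-\bar E_+$. Let $F_\pm\times F_\pm$ be the $(\pm\frac12)$-eigenspace of $D-\ad h$.

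\textbf{Step 4:} Put $Q(a,b):=[(a,0),(0,b)]\in\fz$. The spaces $F\times0$ and $0\times F$ are abelian, because $h$ annihilates $\fz$. Applying $\ad x$, $x\in E$, to $[(0,a),(0,b)]=0$ gives
\[Q(\varphi(x)a,b)=Q(\varphi(x)b,a).\]
For $x=e$ this is the symmetry of $Q$, and the identity $Q(\varphi(x)a,b)=Q(a,\varphi(x)b)$ follows. The relation $\fa_0=[\fa_1,\fa_{-1}]$ gives $\fz_0=\spann Q(F_+,F_-)$.

For $v=(0,b)$, we have $Q(b,b)=(\ad v)^2e\in W$. This lies in $\fz_{\pm1}$ if $b\in F_\pm$. Suppose that $Q(b,b)=0$. The map $(\ad v)^2$ sends $E_+$ into the pointed cone $W$ and kills an interior point, so it kills $E$. It kills $\fs_0$ and $\fs_{-1}$ for reasons of weight. Hence $b=0$ by \eqref{eq:central}.

We have found a Jordan datum $\fd$ with $\fa=\fa(\fd)$. Lemma \ref{lem:cones} identifies the cones.

\smallskip
(b) Let $G_\fd$ be the simply connected group with Lie algebra $\fa(\fd)$. Consider the functionals $f\in\fz^*$ which are positive on $Z_\pm\setminus\{0\}$ and for which $f\circ Q$ is positive definite. They form an open set $\mathcal F$. It contains $f_++f_-$ whenever $f_\pm\in\fz_{\pm1}^*$, extended by zero, is positive on $Z_\pm\setminus\{0\}$.

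For $f\in\mathcal F$, pull back the Schr\"odinger--Weil representation of the Jacobi group of $(V,f\circ\beta)$. This gives a unitary representation $\pi_f$ of $G_\fd$ on $L^2(F)$. In it, $c\in\fz$ acts by $if(c)$, and $x\in E$ acts by multiplication with $\xi\mapsto\frac i2f(Q(\varphi(x)\xi,\xi))$. In particular, $E_+\subset C_{\pi_f}$.

For each simple ideal $\fs(E_k)$, choose a holomorphic or antiholomorphic discrete series representation whose positive cone contains $(E_k)_+$, and view it as a representation of $G_\fd$. Let $\pi$ be the direct sum of these representations and of the $\pi_f$, with $f$ in a countable dense subset of $\mathcal F$.

The kernel of $d\pi$ is an ideal contained in $V\oplus\fz$ which meets $\fz$ trivially. It vanishes because $\beta$ is non-degenerate. So $C_\pi$ is pointed. It contains $E_+$, and $C_\pi\cap\fz_{\pm1}=Z_\pm$ by duality. Proposition \ref{prop:kkt}(a) and Lemma \ref{lem:cones} now give $C_\pi\cap\fa_{\pm1}=\pm C_\pm(\fd)$.

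Let $G:=G_\fd\rtimes\exp(\R h)$, where $\ad h$ is the grading derivation. Let $\tau_G$ fix $\exp(\R h)$ and induce $(-1)^{\deg}$ on $\fa(\fd)$. Let $U_0$ be induced from $\pi$; its kernel is discrete. Put $U:=U_0\oplus(\overline{U_0}\circ\tau_G)$, and let $J$ exchange the two summands. On $G_\fd$, the representation $U_0$ is the direct integral of the conjugates of $\pi$ under $\exp(\R h)$. Since $-\tau$ is the identity on $\fa_{\pm1}$, we obtain $C_U\cap\fa_{\pm1}=C_\pi\cap\fa_{\pm1}$, as required.

\smallskip
(c) Isomorphic data clearly give isomorphic triples. Conversely, let $\Phi\colon\fa(\fd)\to\fa(\fd')$ be an isomorphism of triples. By (b), we may compose $\Phi$ with elements of $e^{\ad\fa_0'}$.

We have $\Phi(h_E)=h_{E'}+v+c$ with $v\in V'\cap\fa_0'$ and $c\in\fz'$. As $\ad h_{E'}$ is invertible on $V'\cap\fa'_0$, we can achieve $v=0$. Comparing the $(\pm1)$-eigenspaces, we see that $\Phi(E)=E'$ and $\Phi(\bar E)=\bar E'$. So $\Phi$ maps $\fs(E)$, $h_E$, $V$, $\fz$ and $E_+=C_+(\fd)\cap E$ onto their primed counterparts.

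By transitivity on the interior of $E_+'$, we can also achieve $\Phi(e)=e'$. Then $\Phi(\bar e)=\bar e'$, since two members determine an $\mathfrak{sl}_2$-triple. Hence $\Phi|_V$ comes from a linear isomorphism $F\to F'$, which maps $F_\pm$ onto $F_\pm'$ because $\Phi$ is graded. The Jordan product, $\varphi$ and $Q$ are expressed through the bracket by \eqref{eq:kkt}, \eqref{eq:module} and $\beta$. Finally, $Z_\pm=\pm C_\pm(\fd)\cap\fz_{\pm1}$. So $\Phi$ induces an isomorphism of Jordan data.
\end{proof}

\begin{example}
(a) The data with $\fz=\{0\}$ give the sums of hermitian simple Lie algebras of tube type. The data with $E=\{0\}$ give abelian algebras with two arbitrary pointed cones.

(b) Let $E=\mathrm{Sym}_n(\R)$, $F=F_+=\R^n$, $\fz=\fz_1=\R$, and let $Q$ be the scalar product. Then $\fa(\fd)$ is the Jacobi algebra, and $C_+(\fd)$ is the cone of non-negative polynomials of degree at most two on $\R^n$.

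(c) Let $E=\R$, let $F_\pm$ be arbitrary, and let $N\subset S^2(F)$ be a graded subspace containing no non-zero positive semidefinite tensor. Put $\fz:=S^2(F)/N$, and let $Z_\pm$ be any pointed cones containing the images of the positive semidefinite tensors in $S^2(F_\pm)$. This is a Jordan datum. In contrast to the simple case, continuous parameters cannot be avoided.
\end{example}

\section{The endomorphism semigroup}\label{sec:semigroup}

Let $(G,\tau_G,U,J,h)$ be as in the introduction; the group $G$ need not be connected. Put $D:=\ad h$, $C_\pm:=C_\pm(C_U,\tau,D)$, $g_t:=\exp(th)g\exp(-th)$ and $\Pi:=\{w\in\C\setminus\{0\}:\im w\geq0\}$. We use the following result in the variable $w=e^z$.

\begin{thm}[Araki--Zsid\'o \cite{AZ05}; see {\cite[\S2.2]{Ne21}}]\label{thm:az}
An element $g\in G$ lies in $S_\tV$ if and only if there is a strongly continuous map $B_g\colon\Pi\to B(\cH)$, holomorphic in the interior, with
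\[B_g(e^t)=U(g_t)\quad\text{and}\quad B_g(-e^t)=U(\tau_G(g_t))\qquad(t\in\R).\]
In this case, $\|B_g(w)\|\leq1$ for all $w\in\Pi$.
\end{thm}

We will repeatedly use that a function which is continuous on $\Pi$ and holomorphic inside is determined by its values on the positive axis.

\subsection{Necessary conditions}

Part (b) of the next lemma is Neeb's Monotonicity Theorem \cite{Ne22}. We include a short proof.

\begin{lem}\label{lem:necessary}
Let $g\in S_\tV$.
\begin{enumerate}
\item $\Ad(g)$ commutes with the automorphism $\sigma:=\tau e^{\pi iD}$ of $\g_\C$.
\item $h-\Ad(g)h\in C_U$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $x\in\g$. In a basis $(x_j)$ of $\g$, write $e^{zD}\Ad(g)e^{-zD}x=\sum_jc_j(z)x_j$ with entire functions $c_j$. For smooth vectors $\xi,\eta$, the identity
\[\la\xi,B_g(e^z)\,dU(x)\eta\ra=-\sum_jc_j(z)\la dU(x_j)\xi,B_g(e^z)\eta\ra\]
holds for real $z$, hence for $z=\pi i$. There it says that $\Ad(\tau_G(g))x$ and $e^{\pi iD}\Ad(g)e^{-\pi iD}x$ have the same image under $dU$. The map $dU$ is injective on $\g_\C$, as one sees by separating symmetric and skew-symmetric parts. So $\tau\Ad(g)\tau=e^{\pi iD}\Ad(g)e^{-\pi iD}$.

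(b) Put $y:=h-\Ad(g)h$, and let $\xi$ be an analytic unit vector. The function $\psi(z):=\la\xi,B_g(e^z)U(g)^{-1}\xi\ra$ is real analytic on $\R$, so it extends holomorphically near $0$. We have $\psi(0)=1$, $\psi'(0)=\la\xi,dU(y)\xi\ra$, and $|\psi(is)|\leq1$ for $0\leq s\leq\pi$. Hence $-i\psi'(0)\geq0$. Analytic vectors form a core for $\p U(y)$, so $y\in C_U$.
\end{proof}

\subsection{Splitting triangular products}

Consider the nilpotent subalgebras
\[\fn_\pm:=\bigoplus_{n\geq1}\{x\in\g_{\pm n}(h):\tau x=(-1)^nx\}.\]
Let $\cD_\pm$ be the space of those $\xi\in\cH$ for which $x\mapsto U(\exp x)\xi$ extends to an entire function on $(\fn_\pm)_\C$. The following lemma is an instance of Goodman's theory of entire vectors \cite{Go69}.

\begin{lem}
The spaces $\cD_\pm$ are dense in $\cH$.
\end{lem}
\begin{proof}
Choose homogeneous linear coordinates $x_j$ on $\fn_\pm$, of degrees $\pm d_j$. Put $d:=\prod_jd_j$ and $p(x):=\sum_jx_j^{2d/d_j}$. For $\xi\in\cH$, the vectors
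\[\xi_k:=\int e^{-kp(x)}U(\exp x)\xi\,dx\Big/\int e^{-kp(x)}\,dx\]
tend to $\xi$ as $k\to\infty$. Applying $U(\exp a)$ replaces $p(x)$ in the numerator by $p((-a)*x)$, where $*$ is the Campbell--Hausdorff product. The polynomial $p((-a)*x)-p(x)$ has weighted degree less than $2d$ in $x$. Its modulus is therefore at most $\frac12p(x)+\mathrm{const}$, locally uniformly in $a\in(\fn_\pm)_\C$. Hence $\xi_k\in\cD_\pm$.
\end{proof}

The next proposition separates the singularities of $B_g$ at $\infty$ and at $0$. It is modeled on Potapov's factorization of $J$-contractive matrix functions \cite{Po55}.

\begin{prop}\label{prop:split}
Let $g=\exp(x_+)\,m\exp(x_-)\in S_\tV$, where $x_\pm\in\fn_\pm$ and $\Ad(m)$ commutes with $D$. Then $m\in G_\tV$ and $x_\pm\in C_\pm$.
\end{prop}
\begin{proof}
Write $x_\pm=\sum_{n\geq1}x_{\pm n}$ with $x_{\pm n}\in\g_{\pm n}(h)$. For real $w\neq0$, put
\[u_\pm(w):=U\Big(\exp\sum_nw^{\pm n}x_{\pm n}\Big).\]
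For $\xi\in\cD_\pm$, both $u_\pm(w)\xi$ and $u_\pm(w)^{-1}\xi$ extend to entire functions of $w^{\pm1}$, which we denote by the same symbols. The element $\mu:=h-\Ad(m)h$ is central in $\g$, and $m_t=\exp(t\mu)m$. Thus
\[B_g(e^t)=u_+(e^t)e^{t\p U(\mu)}U(m)u_-(e^t),\qquad B_g(-1)=u_+(-1)U(\tau_G(m))u_-(-1).\]

\textbf{Step 1: $m\in G_\tV$.} Let $P$ be the spectral projection of $i\p U(\mu)$ for a bounded interval. It commutes with $U(\exp\fn_+)$, so it preserves $\cD_+$. For $\xi\in P\cD_+$ and $\eta\in\cD_-$, the identity
\[\la u_+(\bar w)\xi,B_g(w)u_-(w)^{-1}\eta\ra=\la\xi,Pe^{(\log w)\p U(\mu)}U(m)\eta\ra\]
holds for $w>0$, hence on $\Pi$. At $w=-1$, we obtain
\[Pe^{\pi i\p U(\mu)}=PU(\tau_G(m)m^{-1}).\]
Multiplying each side by its adjoint gives $Pe^{2\pi i\p U(\mu)}=P$. As the interval was arbitrary, $\p U(\mu)=0$. Hence $\mu=0$ and $U(m)=U(\tau_G(m))$. So $U(m)$ commutes with $\Delta$ and $J$, and $m\in G_\tV$. Consequently, $B_g(w)=u_+(w)U(m)u_-(w)$ for all real $w\neq0$.

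\textbf{Step 2: $\exp(x_\pm)\in S_\tV$.} For $\xi\in\cD_+$ and $\eta\in\cD_-$, we have
\[\la\xi,B_g(w)u_-(w)^{-1}\eta\ra=\la u_+(\bar w)^{-1}\xi,U(m)\eta\ra\]
for real $w\neq0$, hence on $\Pi$. The left side is bounded for $|w|\geq1$, and the right side is entire. So this function is bounded on $\Pi$. On the real axis it equals $\la\xi,u_+(w)U(m)\eta\ra$. By the Phragm\'en--Lindel\"of principle, it is bounded by $\|\xi\|\|\eta\|$.

By density, $u_+$ extends to a weakly continuous, contraction-valued function on $\Pi$ which is holomorphic inside. Its boundary values are unitary, so it is strongly continuous. Theorem \ref{thm:az} gives $\exp(x_+)\in S_\tV$.

For $x_-$, use the identity $\la u_+(\bar w)\xi,B_g(w)\eta\ra=\la\xi,U(m)u_-(w)\eta\ra$ in the same way. Its left side is bounded for $|w|\leq1$, and its right side is entire in $1/w$.

\textbf{Step 3: $x_\pm\in C_\pm$.} By Lemma \ref{lem:abelian}, $\fb:=\spann(C_U\cap\fn_+)$ is an abelian ideal of $\fn_+$, and it is $D$-invariant. By Lemma \ref{lem:necessary}(b), it contains $y:=h-e^{\ad x_+}h$. Suppose that $n$ is minimal with $x_n\notin\fb$. Then the degree $n$ component of $y$ is congruent to $nx_n$ modulo $\fb$, a contradiction.

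So all $x_n$ lie in $\fb$. The self-adjoint operators $P_n:=-i\p U(x_n)$ therefore commute strongly, and $u_+(w)=e^{i\sum_nw^nP_n}$. On bounded joint spectral subspaces, this formula extends to $\Pi$ and defines contractions by Step 2. Hence every point $(p_n)$ of the joint spectrum satisfies
\[\im\sum_np_nw^n\geq0\qquad\text{for }\im w>0.\]
Letting $w\to\infty$ along rays shows that $p_n=0$ for $n\geq2$ and $p_1\geq0$. Thus $x_+=x_1\in C_+$. For $x_-$, the same argument leads to $\im\sum_np_nw^{-n}\geq0$, and hence to $x_-=x_{-1}\in C_-$.
\end{proof}

\subsection{The general case}

\begin{thm}[Decomposition Theorem]\label{thm:semigroup}
For every $h\in\fh$, we have $S_\tV=\exp(C_+)\,G_\tV\exp(C_-)$.
\end{thm}
\begin{proof}
For $x\in C_\pm$, Theorem \ref{thm:az} applies to $\exp x$ with the function $e^{w^{\pm1}\p U(x)}$. This gives ``$\supset$''. For the converse, we show that Proposition \ref{prop:split} applies to every element of $S_\tV$.

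\textbf{Step 1:} Let $M$ be the Zariski closure of $\Ad(S_\tV)$ in $\GL(\g)$. A Zariski closed submonoid is a group, so $M$ is an algebraic group of automorphisms of $\g$. Its Lie algebra $\fm$ contains $D$, because $\exp(\R h)\subset S_\tV$. By Lemma \ref{lem:necessary}(a), $M$ commutes with $\sigma$, and hence with $\sigma^2=e^{2\pi iD}$.

On the commutant of $e^{2\pi iD}$, the operator $\ad D$ is diagonalizable with integer eigenvalues. In particular, $\fm=\bigoplus_{n\in\Z}\fm_n$. Let $A\in\End(\g)$ act as $\lfloor\operatorname{Re}\lambda\rfloor$ on the generalized $\lambda$-eigenspace of $D$ in $\g_\C$. An operator $X$ with $[D,X]=nX$ shifts these spaces by $n$, so $[A,X]=nX$. Hence $A-D$ commutes with $M$.

Let $M_0$ be the centralizer of $D$ in $M$. By Lemma \ref{lem:bigcell}, applied to $A$, the set
\[\Omega:=\exp(\fm_{>0})\,M_0\exp(\fm_{<0})\]
is Zariski open in $M$.

\textbf{Step 2:} Let $X\in\fm_n$ with $n\neq0$, and put $x:=-\frac1nXh$. From $nX=[D,X]=-\ad(Xh)$, we get $X=\ad x$. We also have $Dx=nx$. Since $X$ commutes with $\sigma$, we have $\tau X\tau=(-1)^nX$, and so $\tau x=(-1)^nx$. Thus $\fm_{>0}\subset\ad\fn_+$ and $\fm_{<0}\subset\ad\fn_-$. Proposition \ref{prop:split} now shows:
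\begin{equation}\label{eq:cell}
\text{if }g\in S_\tV\text{ and }\Ad(g)\in\Omega,\text{ then }g\in\exp(C_+)G_\tV\exp(C_-).
\end{equation}
More precisely, the outer factors of such an $\Ad(g)$ lie in $\exp(\fm_1)$ and $\exp(\fm_{-1})$. This is a Zariski closed condition on $\Omega$, and $\Ad(S_\tV)\cap\Omega$ is Zariski dense in $\Omega$. So it holds on all of $\Omega$, which means that $\fm=\fm_{-1}\oplus\fm_0\oplus\fm_1$.

\textbf{Step 3:} Let $g\in S_\tV$ be arbitrary, and put $\gamma:=\Ad(g)$ and $A':=\gamma A\gamma^{-1}$. The Lie algebra $\fm+\R A=\fm+\R(A-D)$ is normalized by $\gamma$. Hence both $A$ and $A'$ lie in it and induce 3-gradings on it. Moreover,
\[A-A'=D-\gamma D\gamma^{-1}=\ad(h-\Ad(g)h)\]
has purely imaginary spectrum, by Lemmas \ref{lem:necessary}(b) and \ref{lem:limits}(c). Lemma \ref{lem:transversal} provides $X_\pm\in\fm_{\pm1}$ such that $e^{-X_-}e^{-X_+}\gamma$ commutes with $A$, and hence with $D$. So $\gamma\in\exp(\fm_1)\exp(\fm_{-1})M_0=\Omega$, and \eqref{eq:cell} applies.
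\end{proof}

\begin{rem}
In \cite{Ne21}, Neeb considers the subsemigroup $S^U_{\mathrm{inv}}\subset S_\tV$ of those $g$ for which $t\mapsto g_t$ extends analytically to the strip $0\leq\im z\leq\pi$, with values in the Olshanski semigroup $G\exp(iC_U)$ and with the value $\tau_G(g)$ at $\pi i$. His Problem 3.12 asks whether $S^U_{\mathrm{inv}}=S_\tV$. The semigroup $S^U_{\mathrm{inv}}$ contains $\exp(C_\pm)$. If $U$ is injective, it also contains $G_\tV$, whose elements then satisfy $g_t=g=\tau_G(g)$. So equality holds for injective $U$.
\end{rem}

\appendix
\section{Algebraic groups and 3-gradings}\label{sec:app}

Let $X$ be a finite-dimensional real vector space.

\begin{lem}[{\cite[Prop.\ 2.1.8, Rem.\ 2.1.11]{CGP15}}]\label{lem:bigcell}
Let $M\subset\GL(X)$ be a real algebraic group with Lie algebra $\fm$. Let $A\in\End(X)$ be diagonalizable with integer eigenvalues, and suppose that $e^{\R A}$ normalizes $M$. Grade $\fm$ by $\ad A$, and let $M_0$ be the centralizer of $A$ in $M$. Then $\exp(\fm_{>0})$ and $\exp(\fm_{<0})$ are unipotent algebraic subgroups. Multiplication maps $\exp(\fm_{>0})\times M_0\times\exp(\fm_{<0})$ isomorphically onto a Zariski open subset of $M$.
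\end{lem}

\begin{lem}\label{lem:transversal}
Let $\fm\subset\mathfrak{gl}(X)$ be a subalgebra. Let $A,A'\in\fm$ be diagonalizable over $\R$, and suppose that both induce 3-gradings on $\fm$. If $A-A'$ has purely imaginary spectrum, then
\[A'=e^{\ad Y_+}e^{\ad Y_-}A\qquad\text{for some }Y_\pm\in\fm_{\pm1}(A).\]
\end{lem}
\begin{proof}
\textbf{Step 1:} Suppose that $X$ is a semisimple $\fm$-module, so that $\fm$ is reductive. The parabolic subalgebras $\fm_0(A)+\fm_1(A)$ and $\fm_0(A')+\fm_{-1}(A')$ contain a common maximal split abelian subalgebra of $[\fm,\fm]$ \cite[\S4]{BT65}. Each of them has a Levi factor containing this subalgebra, and Levi factors are conjugate under the unipotent radical. Hence there are $Y\in\fm_1(A)$ and $Y'\in\fm_{-1}(A')$ such that
\[B:=e^{-\ad Y}A=A+Y\qquad\text{and}\qquad B':=e^{\ad Y'}A'=A'+Y'\]
commute. Note that $Y\in\fm_1(B)$ and $Y'\in\fm_{-1}(B')$.

The element $\mu:=B-B'$ is diagonalizable over $\R$. Since both gradings have only the degrees $0,\pm1$, the eigenvalues of $\ad\mu$ on $\fm_1(B)$ and on $\fm_{-1}(B')$ are non-negative. As $A-A'=\mu-Y+Y'$, the limit
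\[L:=\lim_{t\to\infty}e^{-t\ad\mu}(A-A')=\mu-Y_0+Y_0'\]
exists, with $Y_0\in\fm_1(B)$ and $Y_0'\in\fm_{-1}(B')$. It commutes with $\mu$ and has purely imaginary spectrum. So it has trace zero on every eigenspace of $\mu$, and $\tr(\mu L)=0$. On the other hand, $\tr(\mu Y_0)=\tr(\mu[B,Y_0])=0$, and likewise $\tr(\mu Y_0')=0$. Thus $\tr(\mu^2)=0$, and $B=B'$. It follows that
\[A'=e^{-\ad Y'}e^{-\ad Y}A=e^{-\ad Y}e^{-\ad Y''}A,\qquad Y'':=e^{\ad Y}Y'\in\fm_{-1}(A).\]

\textbf{Step 2:} In general, let $\fn$ be the ideal of $\fm$ which annihilates all composition factors of $X$. It consists of nilpotent operators. Step 1 applies to $\fm/\fn$, acting on the sum of the composition factors. It yields $Y_\pm\in\fm_{\pm1}(A)$ with
\[A'':=e^{-\ad Y_-}e^{-\ad Y_+}A'\in A+\fn.\]
By induction along the central series of $\fn$, the element $A''$ is conjugate under $N:=\exp\fn$ to $A+Y_0$ with $Y_0\in\fn_0(A)$. As $A''$ is diagonalizable, $Y_0=0$. Hence $A'$ is the conjugate of $A$ by an element of $e^{Y_+}e^{Y_-}N=e^{Y_+}Ne^{Y_-}$. Since $N=\exp(\fn_1)\exp(\fn_0)\exp(\fn_{-1})$, this set lies in $\exp(\fm_1)\exp(\fm_{-1})\exp(\fn_0)$. The last factor fixes $A$.
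\end{proof}

\begin{thebibliography}{Oeh20b}

\bibitem[AZ05]{AZ05} H.~Araki and L.~Zsid\'o, \emph{Extension of the structure theorem of Borchers and its application to half-sided modular inclusions}, Rev. Math. Phys. \textbf{17} (2005), 491--543.

\bibitem[BT65]{BT65} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[CGP15]{CGP15} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[FK94]{FK94} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.

\bibitem[Go69]{Go69} R.~Goodman, \emph{Analytic and entire vectors for representations of Lie groups}, Trans. Amer. Math. Soc. \textbf{143} (1969), 55--76.

\bibitem[HN\O94]{HNO94} J.~Hilgert, K.-H.~Neeb and B.~\O rsted, \emph{The geometry of nilpotent orbits of convex type in hermitian Lie algebras}, J. Lie Theory \textbf{4} (1994), 185--235.

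\bibitem[Mo56]{Mo56} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Ne00]{Ne00} K.-H.~Neeb, \emph{Holomorphy and Convexity in Lie Theory}, de Gruyter, 2000.

\bibitem[Ne21]{Ne21} K.-H.~Neeb, \emph{Finite dimensional semigroups of unitary endomorphisms of standard subspaces}, Represent. Theory \textbf{25} (2021), 300--343; numbering as in arXiv:1902.02266.

\bibitem[Ne22]{Ne22} K.-H.~Neeb, \emph{Semigroups in 3-graded Lie groups and endomorphisms of standard subspaces}, Kyoto J. Math. \textbf{62} (2022), 577--613; numbering as in arXiv:1912.13367.

\bibitem[Ne25]{Ne25} K.-H.~Neeb, \emph{Nets of real subspaces on homogeneous spaces and Algebraic Quantum Field Theory}, arXiv:2511.09360.

\bibitem[NO21]{NO21} K.-H.~Neeb and D.~Oeh, \emph{Elements in pointed invariant cones in Lie algebras and corresponding affine pairs}, arXiv:2110.07297.

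\bibitem[Oeh20a]{Oeh20a} D.~Oeh, \emph{Classification of 3-graded causal subalgebras of real simple Lie algebras}, Transform. Groups, doi:10.1007/s00031-020-09635-8; arXiv:2001.03125.

\bibitem[Oeh20b]{Oeh20b} D.~Oeh, \emph{Lie wedges of endomorphism semigroups of standard subspaces in admissible Lie algebras}, arXiv:2007.13445.

\bibitem[Po55]{Po55} V.~P.~Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Trudy Moskov. Mat. Obshch. \textbf{4} (1955), 125--236.

\bibitem[Sa80]{Sa80} I.~Satake, \emph{Algebraic Structures of Symmetric Domains}, Princeton Univ. Press, 1980.

\bibitem[Vi80]{Vi80} E.~B.~Vinberg, \emph{Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. \textbf{14} (1980), 1--10.

\end{thebibliography}

\end{document}
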